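\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rp}[1]{R^{2\times2}_{#1+}}
\newcommand{\Bil}{W^{1,\infty,-\infty}_+(\Omega;\R^2)}
\newcommand{\BilA}{W^{1,\infty,-\infty}_A(\Omega;\R^2)}
\newcommand{\GY}{\mathcal{GY}^{\infty,-\infty}_+(\Omega;\R^{2\times2})}
\newcommand{\Y}{\mathcal{Y}^{\infty}(\Omega;\R^{2\times2})}
\newcommand{\dhyp}{d_{\mathrm{hyp}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the characterization of gradient Young measures\\ generated by bi-Lipschitz maps in the plane}
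\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bene\v{s}ov\'a and Kru\v{z}\'ik describing the Young measures generated by gradients of uniformly bi-Lipschitz, orientation-preserving maps of a planar domain. Boundary values are corrected by one composition with a Riemann map and a Beurling--Ahlfors extension. Generating sequences are also built by composition. No grid construction and no bi-Lipschitz extension theorem is needed.
\end{abstract}

\section{Introduction}

This note is concerned with oscillations of deformation gradients in planar hyperelasticity. A deformation $y$ of a body $\Omega\subset\R^2$ should be injective and preserve orientation. Equilibria are sought by minimizing
\[
J(y)=\int_\Omega W(\nabla y(x))\,\md x ,
\]
where $W(A)$ blows up as $\det A\to0_+$. The classical lower semicontinuity theory for quasiconvex integrands does not cover such energies; see \cite{ball-problems,survey}. Bene\v{s}ov\'a and Kru\v{z}\'ik \cite{BK} determined when $J$ is lower semicontinuous along uniformly bi-Lipschitz sequences, by describing all Young measures that such sequences generate. Our purpose is to prove their description, Theorem~\ref{main} below, by a much shorter route.

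The unconstrained model for this result is the theorem of Kinderlehrer and Pedregal \cite{KP}. Astala and Faraco \cite{AF} treated planar quasiregular sequences by complex-analytic methods. Koumatos, Rindler and Wiedemann \cite{KRW} imposed a positive Jacobian, without injectivity, for Sobolev exponents below the dimension. After \cite{BK}, Bene\v{s}ov\'a and Kampschulte \cite{BKa} dealt with quasiconformal sequences.

The difficulty is to give a sequence the boundary values of its limit without losing injectivity, which rules out convex combinations. In \cite{BK}, a boundary strip is tiled by squares and the two maps are joined on the resulting grid. A long case analysis shows that the joined map is bi-Lipschitz, and each square is then filled by the extension theorem of \cite{DP}. This cut-off is used in both directions of the proof, together with Ball's invertibility theorem \cite{ball81}. The grid strategy is also that of \cite{BKa}.

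We remove the unwanted boundary values by composition instead. A bi-Lipschitz map $h$ of the unit disc is factored as
\begin{equation}\label{factor}
h=F\circ g ,
\end{equation}
where $g$ is bi-Lipschitz and fixes the unit circle pointwise, and $F$ is a diffeomorphism built from the boundary values of $h$ alone. If $h$ is uniformly close to the identity, then $F$ is $C^1$-close to the identity on compact subsets of the disc. So $g$ has almost the same gradient as $h$, and it is the map we want. This is needed only for necessity. For sufficiency, we compose the limit deformation with homeomorphisms supported in small discs, which preserves injectivity automatically.

The ingredients have a history. The map $F$, a Riemann map composed with a Beurling--Ahlfors extension \cite{BA}, is essentially the one used for the extension problem by Tukia \cite{tukia} and Kovalev \cite{kovalev}; a similar map fills the squares in \cite{BKa}. Deriving bounds from compactness and equivariance is familiar from Douady and Earle \cite{DE}. Composition with the limit deformation is the device of Conti and Dolzmann \cite{CD} for recovery sequences, and the blow-up and Hahn--Banach steps go back to \cite{KP}. What we add is the use of \eqref{factor} as a cut-off, which rests on the interior $C^1$-dependence of $F$ on $h$. Apart from standard real analysis and topology, we quote only the two textbook results on maps of the disc stated in Section~\ref{prelim}.

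Section~\ref{prelim} fixes notation and tools, and Section~\ref{results} states the theorem. The proof is in Section~\ref{proofs}, except for the cut-off, which is constructed in Section~\ref{cutoff}.

\section{Preliminaries}\label{prelim}

We identify $\R^2$ with $\mathbb{C}$, write $\D$ for the open unit disc, and use the operator norm on matrices. For $1\le\varrho<\infty$ consider the compact set
\[
\Rp{\varrho}=\{A\in\R^{2\times2};\ \det A>0,\ |A|\le\varrho,\ |A^{-1}|\le\varrho\},
\]
and let $\Rp{\infty}=\{A;\ \det A>0\}$. These sets are closed under inversion, and $\Rp{\varrho}\Rp{\sigma}\subset\Rp{\varrho\sigma}$.

\begin{definition}
A map $y$ is $L$-bi-Lipschitz if $L^{-1}|x-x'|\le|y(x)-y(x')|\le L|x-x'|$ for all $x,x'$ in its domain. It preserves orientation if $\det\nabla y>0$ a.e. As in \cite{BK}, $\Bil$ stands for the orientation-preserving bi-Lipschitz maps on $\Omega$.
\end{definition}

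Such a map extends to $\overline\Omega$ with the same constant $L$, and $\nabla y\in\Rp{L}$ a.e. Bi-Lipschitz maps preserve null sets, so the chain rule holds a.e.\ for their compositions.

A homeomorphism $f\in W^{1,2}_{\rm loc}$ between planar domains is \emph{$K$-quasiconformal} if $|\nabla f|^2\le K\det\nabla f$ a.e. Composition with conformal maps on either side preserves this property.

\begin{theorem}[Riemann, Koebe; see {\cite[Ch.~1]{pommerenke}}]\label{koebe}
Every bounded simply connected domain $U\subset\mathbb{C}$ is the image of $\D$ under a conformal map $\varphi$. Any such map satisfies
\[
\dist(\varphi(w),\partial U)\le(1-|w|^2)\,|\varphi'(w)|\le4\dist(\varphi(w),\partial U),\qquad w\in\D .
\]
\end{theorem}

\begin{theorem}[Mori; see {\cite[Ch.~III, Sect.~C]{ahlfors}}]\label{mori}
Every $K$-quasiconformal map of $\D$ onto itself extends to a homeomorphism of $\overline\D$. The set $\mathcal{Q}_K$ of these maps with $f(0)=0$ and $f(1)=1$ is compact for uniform convergence on $\overline\D$.
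\end{theorem}

For a bounded open set $U$ and $M\ge1$, let $\mathcal{H}_M(U)$ be the set of $M$-bi-Lipschitz bijections of $\R^2$ that equal the identity outside $U$, and let $\mathcal{H}(U)=\bigcup_M\mathcal{H}_M(U)$. These maps preserve orientation and send $U$ onto $U$. If $g\in\mathcal{H}_M(U)$ and $r>0$, then its \emph{copy} $x\mapsto a+rg((x-a)/r)$ belongs to $\mathcal{H}_M(a+rU)$.

\begin{lemma}\label{paste}
Let $U_i$ be at most countably many disjoint open subsets of $U$. Let $g_i$ be a homeomorphism of $\overline{U_i}$ that fixes $\partial U_i$ pointwise, with $g_i$ and $g_i^{-1}$ locally $M$-Lipschitz in $U_i$. Then the map $g$ equal to $g_i$ on $U_i$ and to the identity elsewhere belongs to $\mathcal{H}_M(U)$.
\end{lemma}

\begin{proof}
The map $g$ is a bijection whose inverse has the same form, so it suffices to show $|g(x)-g(x')|\le M|x-x'|$. This is clear if the segment $[x,x']$ lies in $\bigcup_iU_i$, hence in one $U_i$. Otherwise, let $p$ and $p'$ be its first and last points outside $\bigcup_iU_i$. Either $x=p$, or $[x,p)$ lies in one $U_i$ and $p\in\partial U_i$. In both cases $|g(x)-p|\le M|x-p|$. Likewise $|p'-g(x')|\le M|p'-x'|$. Adding $|p-p'|$ gives the claim.
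\end{proof}

\subsection{Young measures}

We write $\langle\mu,v\rangle=\int v\,\md\mu$. The set $\Y$ consists of the weakly* measurable families $\nu=\{\nu_x\}_{x\in\Omega}$ of probability measures on $\R^{2\times2}$ supported in a common compact set. A bounded sequence $\{Y_k\}\subset L^\infty(\Omega;\R^{2\times2})$ \emph{generates} $\nu$ if $v(Y_k)$ converges weakly* in $L^\infty(\Omega)$ to $x\mapsto\langle\nu_x,v\rangle$ for every continuous $v$. Every bounded sequence has a subsequence generating some $\nu$.

For a bounded matrix field $Y$, a Young measure $\nu$ and a bounded open set $U$, define probability measures $[Y]_U$ and $[\nu]_U$ by
\[
\langle[Y]_U,v\rangle=\frac1{|U|}\int_Uv(Y(x))\,\md x,\qquad
\langle[\nu]_U,v\rangle=\frac1{|U|}\int_U\langle\nu_x,v\rangle\,\md x .
\]
For probability measures on a fixed compact set, weak* convergence is metrized by the Kantorovich distance $\|\mu-\mu'\|_*=\sup\{\langle\mu-\mu',v\rangle;\ v\text{ is $1$-Lipschitz}\}$. Directly from the definitions,
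\begin{equation}\label{L1}
\big\|[Y]_U-[Y']_U\big\|_*\le\frac1{|U|}\int_U|Y-Y'|\,\md x .
\end{equation}

\section{Main results}\label{results}

From now on $\Omega\subset\R^2$ is a bounded Lipschitz domain. We say that $\nu\in\GY$ if $\nu$ is generated by $\{\nabla y_k\}$, where the maps $y_k\in\Bil$ are $\varrho$-bi-Lipschitz for one $\varrho\ge1$.

\begin{definition}[\cite{BK}]
For $1\le\varrho\le\infty$, let $\mathcal{O}(\varrho)$ be the set of functions on $\R^{2\times2}$ that are real-valued and continuous on $\Rp{\varrho}$ and equal $+\infty$ elsewhere. For such a function $v$ and $\det A>0$, set
\[
Zv(A)=\inf_{y\in\BilA}\frac1{|\Omega|}\int_\Omega v(\nabla y(x))\,\md x ,
\]
where $\BilA$ consists of those $y\in\Bil$ with $y(x)=Ax$ on $\partial\Omega$. We call $v$ bi-quasiconvex if $Zv=v$ on $\Rp{\infty}$.
\end{definition}

\begin{theorem}[Bene\v{s}ov\'a and Kru\v{z}\'ik \cite{BK}]\label{main}
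A measure $\nu\in\Y$ belongs to $\GY$ if and only if it has the following properties.
\begin{enumerate}
\item[\rm(i)] There is $\varrho\ge1$ such that $\supp\nu_x\subset\Rp{\varrho}$ for a.a.\ $x\in\Omega$.
\item[\rm(ii)] There is $u\in\Bil$ such that $\nabla u(x)=\int A\,\nu_x(\md A)$ for a.a.\ $x\in\Omega$.
\item[\rm(iii)] There is a constant $\bar c(\varrho)>\varrho$ such that, for a.a.\ $x\in\Omega$, all $\tilde\varrho\in[\bar c(\varrho),+\infty]$ and all $v\in\mathcal{O}(\tilde\varrho)$,
\begin{equation}\label{jensen}
Zv(\nabla u(x))\le\langle\nu_x,v\rangle .
\end{equation}
\end{enumerate}
\end{theorem}

The lower semicontinuity criterion of \cite{BK} follows.

\begin{corollary}\label{lsc}
A function $v\in\mathcal{O}(\infty)$ is bi-quasiconvex if and only if $y\mapsto\int_\Omega v(\nabla y)\,\md x$ is lower semicontinuous along all uniformly bi-Lipschitz sequences in $\Bil$ that converge weakly* in $W^{1,\infty}(\Omega;\R^2)$.
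\end{corollary}

\begin{remark}\label{remarks}\mbox{}
\begin{enumerate}
\item If the generating maps are $\varrho$-bi-Lipschitz, we obtain (i)--(iii) with this $\varrho$, and $\bar c(\varrho)$ depends on nothing else. Our constant comes from a compactness argument. Unlike the one produced by the proof in \cite{BK}, it is not explicit.
\item For sufficiency we use \eqref{jensen} for just one finite $\tilde\varrho\ge\varrho$. The generating maps we construct converge uniformly to $u$, and have the same boundary values and the same image as $u$.
\item Other matrix norms are allowed in \cite{BK}. Since all norms are equivalent, this only changes the constants.
\end{enumerate}
\end{remark}

\section{Proofs}\label{proofs}

Both implications use the following description of $Zv$. For $\det A>0$, $1\le\sigma\le\infty$ and a bounded Lipschitz domain $U$, let
\[
\mathcal{M}^\sigma_A(U)=\big\{[A\nabla g]_U;\ g\in\mathcal{H}(U),\ A\nabla g\in\Rp{\sigma}\text{ a.e.\ in }U\big\}.
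\]

\begin{lemma}\label{M}
The set $\mathcal{M}^\sigma_A=\mathcal{M}^\sigma_A(U)$ is convex and independent of $U$. With the convention $\inf\emptyset=+\infty$,
\begin{equation}\label{Zv}
Zv(A)=\inf_{\mu\in\mathcal{M}^\sigma_A}\langle\mu,v\rangle\qquad\text{for all }v\in\mathcal{O}(\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_0,g_1$ be admissible in the definition of $\mathcal{M}^\sigma_A(U)$, let $0<t<1$, and let $V$ be any bounded Lipschitz domain. Cut $V$ by a line into open sets $V_0,V_1$ with $|V_1|=t|V|$. By Vitali's covering theorem, each $V_j$ is, up to a null set, a countable disjoint union of sets $a+rU$. Place a copy of $g_j$ on each of these. Lemma~\ref{paste} gives $g\in\mathcal{H}(V)$ with
\[
[A\nabla g]_V=(1-t)[A\nabla g_0]_U+t[A\nabla g_1]_U .
\]
Since $U$ and $V$ are arbitrary, the first assertion follows.

For \eqref{Zv} it suffices to show that $\BilA=\{Ag|_\Omega;\ g\in\mathcal{H}(\Omega)\}$. The inclusion $\supset$ is clear. Conversely, if $y\in\BilA$, then $g=A^{-1}y$ is bi-Lipschitz on $\overline\Omega$ and fixes $\partial\Omega$ pointwise. It has degree one at every point of $\Omega$, so $g(\Omega)\supset\Omega$. By injectivity, the connected set $g(\Omega)$ misses $\partial\Omega$. Hence $g(\Omega)=\Omega$, and Lemma~\ref{paste} extends $g$ to an element of $\mathcal{H}(\Omega)$.
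\end{proof}

When (i) and (ii) hold, we call $a\in\Omega$ \emph{regular} if $\supp\nu_a\subset\Rp{\varrho}$, $u$ is differentiable at $a$ with $\det\nabla u(a)>0$, and the discs $B=B(a,r)$ satisfy
\begin{equation}\label{lebesgue}
\frac1{|B|}\int_B|\nabla u-\nabla u(a)|\,\md x\to0,\qquad\big\|[\nu]_B-\nu_a\big\|_*\to0\qquad\text{as }r\to0 .
\end{equation}
Almost every point is regular. This follows from Rademacher's theorem and from Lebesgue's differentiation theorem, applied to $\nabla u$ and to $x\mapsto\langle\nu_x,v\rangle$ for $v$ in a countable dense subset of $C(\Rp{\varrho})$.

\subsection{Proof of Theorem~\ref{main}: necessity}

Let $\{\nabla y_k\}$ generate $\nu$, where the $y_k\in\Bil$ are $\varrho$-bi-Lipschitz. Since $\nabla y_k$ takes values in the compact set $\Rp{\varrho}$, (i) holds. After adding constants and passing to a subsequence, $y_k$ converges uniformly to a $\varrho$-bi-Lipschitz map $u$. Then $\nabla u$ is the weak* limit of $\nabla y_k$, which is the first moment of $\nu$. The Jacobian is weakly* continuous, so $\det\nabla u\ge\varrho^{-2}$ a.e. This proves (ii).

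Fix a regular point $a$ and put $A=\nabla u(a)\in\Rp{\varrho}$. Take discs $B_j=B(a,r_j)\subset\Omega$ with $r_j\to0$, and choose $k_j$ so large that
\[
\|y_{k_j}-u\|_{L^\infty}\le r_j^2,\qquad\big\|[\nabla y_{k_j}]_{B_j}-[\nu]_{B_j}\big\|_*\le r_j .
\]
The maps
\[
h_j(x)=A^{-1}\,\frac{y_{k_j}(a+r_jx)-u(a)}{r_j},\qquad x\in\D,
\]
preserve orientation and are $\varrho^2$-bi-Lipschitz. They converge uniformly to the identity because $u$ is differentiable at $a$. By \eqref{lebesgue}, $[A\nabla h_j]_\D=[\nabla y_{k_j}]_{B_j}\to\nu_a$.

Theorem~\ref{cut} below provides $g_j\in\mathcal{H}_M(\D)$, with $M=M(\varrho^2)>1$, such that $\nabla g_j-\nabla h_j\to0$ in $L^1(\D)$. Set $\bar c=\bar c(\varrho)=\varrho M$. The measures $\mu_j=[A\nabla g_j]_\D$ lie in $\mathcal{M}_A^{\bar c}$, and they converge to $\nu_a$ by \eqref{L1}. If $\tilde\varrho\in[\bar c,\infty]$ and $v\in\mathcal{O}(\tilde\varrho)$, then $\mathcal{M}_A^{\bar c}\subset\mathcal{M}_A^{\tilde\varrho}$ and $v$ is continuous on $\Rp{\bar c}$. Therefore \eqref{Zv} gives
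\[
Zv(A)\le\lim_{j\to\infty}\langle\mu_j,v\rangle=\langle\nu_a,v\rangle ,
\]
which is (iii).\hfill$\Box$

\subsection{Proof of Theorem~\ref{main}: sufficiency}

Assume (i)--(iii), and let $u$ be $\Lambda$-bi-Lipschitz. Put $\sigma=\bar c(\varrho)$ and $M=\Lambda\sigma$, and fix $\varepsilon>0$.

Let $a$ be a regular point at which \eqref{jensen} holds for all $v\in\mathcal{O}(\sigma)$, and let $A=\nabla u(a)$. Then $\nu_a$ lies in the weak* closure of the convex set $\mathcal{M}^\sigma_A$. Indeed, otherwise the Hahn--Banach theorem yields $v\in C(\Rp{\sigma})$ with $\langle\nu_a,v\rangle<\inf_{\mu\in\mathcal{M}^\sigma_A}\langle\mu,v\rangle$. Extended by $+\infty$, this $v$ violates \eqref{jensen}, by \eqref{Zv}. So there is $g_a\in\mathcal{H}(\D)$ with
\[
A\nabla g_a\in\Rp{\sigma}\ \text{ a.e.\ in }\D,\qquad\big\|[A\nabla g_a]_\D-\nu_a\big\|_*<\varepsilon .
\]
As $A\in\Rp{\Lambda}$, we have $\nabla g_a\in\Rp{M}$ a.e., so $g_a\in\mathcal{H}_M(\D)$.

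For a disc $B=B(a,r)\Subset\Omega$, let $g_B\in\mathcal{H}_M(B)$ be the copy of $g_a$. The chain rule and a change of variables give
\[
\int_B|\nabla(u\circ g_B)-A\nabla g_B|\,\md x\le M\int_B|\nabla u(g_B(x))-A|\,\md x\le M^3\int_B|\nabla u-A|\,\md x .
\]
Since $[A\nabla g_B]_B=[A\nabla g_a]_\D$, it follows from \eqref{L1} and \eqref{lebesgue} that, for all sufficiently small $r$,
\begin{equation}\label{local}
\big\|[\nabla(u\circ g_B)]_B-[\nu]_B\big\|_*<2\varepsilon .
\end{equation}

By Vitali's theorem, almost all of $\Omega$ is covered by countably many disjoint discs $B_i\Subset\Omega$ of radius less than $\varepsilon$ that satisfy \eqref{local}. Lemma~\ref{paste} joins the maps $g_{B_i}$ into one map $g^\varepsilon\in\mathcal{H}_M(\Omega)$. Then
\[
u_\varepsilon=u\circ g^\varepsilon
\]
preserves orientation and is $\Lambda M$-bi-Lipschitz, with a constant independent of $\varepsilon$.

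Let $v$ be $1$-Lipschitz. The functions $w_\varepsilon(x)=v(\nabla u_\varepsilon(x))-\langle\nu_x,v\rangle$ are uniformly bounded. By \eqref{local}, the mean of $w_\varepsilon$ over each $B_i$ has modulus at most $2\varepsilon$. As the radii are less than $\varepsilon$, we get $\int_\Omega\xi w_\varepsilon\,\md x\to0$ as $\varepsilon\to0$ for every $\xi\in C(\overline\Omega)$. By density this extends to all $\xi\in L^1(\Omega)$ and all continuous $v$. Thus $\{\nabla u_{1/k}\}$ generates $\nu$.\hfill$\Box$

\subsection{Proof of Corollary~\ref{lsc}}

Let $v$ be bi-quasiconvex and let $y_k$ be a sequence as in the statement. Pass to a subsequence that attains $\liminf_k\int_\Omega v(\nabla y_k)\,\md x$ and generates a Young measure. Integrating \eqref{jensen} gives lower semicontinuity.

Conversely, let $\det A>0$ and $\mu\in\mathcal{M}^\infty_A$. The measure $\mu$ is supported in some $\Rp{\varrho}$ with $\varrho<\infty$, and its first moment is $A$ by the divergence theorem. By \eqref{Zv}, the constant family $\nu_x=\mu$ satisfies (i)--(iii) with $u(x)=Ax$. Lower semicontinuity along the sequence $u_{1/k}$ constructed above gives $v(A)\le\langle\mu,v\rangle$. Hence $v(A)\le Zv(A)$, and the reverse inequality is obvious.\hfill$\Box$

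\section{Cut-off by composition}\label{cutoff}

It remains to prove the following statement. In contrast to the cut-off of \cite{BK}, it allows a small change of the gradient in the interior, which does not affect the Young measure.

\begin{theorem}\label{cut}
For every $L\ge1$ there is $M=M(L)>1$ with the following property. If $h_k:\D\to\R^2$ are orientation-preserving $L$-bi-Lipschitz maps converging uniformly to the identity, then there are $g_k\in\mathcal{H}_M(\D)$ such that $\nabla g_k-\nabla h_k\to0$ in $L^1(\D)$.
\end{theorem}

Let $\dhyp$ be the distance of the hyperbolic metric $2|\md z|/(1-|z|^2)$ on $\D$. The gradient of a map $f:\D\to\D$, measured in this metric, is
\[
\nabla^\sharp f(z)=\frac{1-|z|^2}{1-|f(z)|^2}\,\nabla f(z),
\]
and it obeys the usual chain rule. We first record what we need about the Beurling--Ahlfors extension \cite{BA}.

\begin{lemma}\label{BAlemma}
For $K\ge1$ there is $C=C(K)\ge1$, and for each $f\in\mathcal{Q}_K$ there is a $C^1$-diffeomorphism $Ef$ of $\D$, such that
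\begin{equation}\label{BAbounds}
\nabla^\sharp Ef(z)\in\Rp{C},\qquad\dhyp\big(Ef(z),f(z)\big)\le C\qquad\text{for all }z\in\D .
\end{equation}
Moreover, if $f_k\to\id$ in $\mathcal{Q}_K$, then $Ef_k\to\id$ in $C^1_{\rm loc}(\D)$.
\end{lemma}

\begin{proof}
We pass to the upper half-plane $\Hp$ by the Cayley transform. This is a hyperbolic isometry, and it changes $\nabla^\sharp$ only by rotations. Now $\nabla^\sharp f=(\operatorname{Im}z/\operatorname{Im}f(z))\nabla f$, and $\mathcal{Q}_K$ consists of the $K$-quasiconformal maps of $\Hp$ onto itself that fix $i$ and $\infty$. Each restricts to an increasing homeomorphism of $\R$, and convergence in $\mathcal{Q}_K$ implies locally uniform convergence on $\R$. For $y>0$ define
\[
\alpha=\frac1y\int_x^{x+y}f(t)\,\md t,\qquad\beta=\frac1y\int_{x-y}^xf(t)\,\md t,\qquad Ef(x+iy)=\frac{\alpha+\beta}2+i(\alpha-\beta).
\]
Because $f$ is increasing, $\alpha>\beta$, and the four quantities
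\[
y\alpha_x=f(x+y)-f(x),\quad y\alpha_y=f(x+y)-\alpha,\quad y\beta_x=f(x)-f(x-y),\quad-y\beta_y=\beta-f(x-y)
\]
are positive. So $Ef:\Hp\to\Hp$ is $C^1$, with $\det\nabla Ef=\alpha_y\beta_x-\alpha_x\beta_y>0$. The same formulas show that $E:\mathcal{Q}_K\to C^1_{\rm loc}(\Hp)$ is continuous and that $E\,\id=\id$. This proves the last assertion.

By continuity and the compactness of $\mathcal{Q}_K$, \eqref{BAbounds} holds at the point $z=i$ with a constant $C(K)$. For any other $z$, choose maps $S,T$ of the form $\zeta\mapsto s\zeta+t$, with $s>0$ and $t\in\R$, such that $T(i)=z$ and $S(f(z))=i$. Then $S\circ f\circ T\in\mathcal{Q}_K$, and the definition of $E$ gives
\[
E(S\circ f\circ T)=S\circ Ef\circ T .
\]
Since $S$ and $T$ are hyperbolic isometries, \eqref{BAbounds} for $S\circ f\circ T$ at $i$ is \eqref{BAbounds} for $f$ at $z$.

Finally, the local diffeomorphism $Ef$ is proper, because it stays within bounded hyperbolic distance of the homeomorphism $f$. It is therefore a covering map of the simply connected space $\Hp$, hence a diffeomorphism.
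\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut}]
We omit the index $k$ in the first two steps.

\smallskip\noindent
\emph{Step 1: the conformal factor.} The set $U=h(\D)$ is a bounded simply connected domain with $\partial U=h(\partial\D)$. Let $\varphi:\D\to U$ be conformal and put $f=\varphi^{-1}\circ h$. This is a locally bi-Lipschitz, $L^2$-quasiconformal map of $\D$ onto itself. After composing $\varphi$ with an automorphism of $\D$, we may assume that $f\in\mathcal{Q}_{L^2}$.

The distance from $h(z)$ to $\partial U$ lies between $(1-|z|)/L$ and $L(1-|z|)$. Theorem~\ref{koebe} at $w=f(z)$ therefore gives
\[
\frac1{4L}\le\lambda(z):=\frac{1-|z|^2}{(1-|f(z)|^2)\,|\varphi'(f(z))|}\le2L .
\]
By the chain rule, $\nabla^\sharp f$ is a rotation times $\lambda\nabla h$. Hence $\nabla^\sharp f\in\Rp{4L^2}$ a.e.

\smallskip\noindent
\emph{Step 2: the map $g$.} With $C=C(L^2)$ from Lemma~\ref{BAlemma}, set
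\[
g=(Ef)^{-1}\circ f,\qquad F=\varphi\circ Ef,\qquad\text{so that}\quad h=F\circ g .
\]
The map $g$ is a locally bi-Lipschitz homeomorphism of $\D$. By \eqref{BAbounds}, $(Ef)^{-1}$ is $C$-Lipschitz for $\dhyp$, and we obtain
\begin{equation}\label{gbounds}
\nabla^\sharp g\in\Rp{4L^2C}\ \text{ a.e.},\qquad\dhyp(g(z),z)\le C\,\dhyp\big(f(z),Ef(z)\big)\le C^2 .
\end{equation}
The function $\log(1-|z|^2)$ is $1$-Lipschitz for $\dhyp$, since its gradient has length $2|z|/(1-|z|^2)$. So the ratio $(1-|g(z)|^2)/(1-|z|^2)$ lies in $[e^{-C^2},e^{C^2}]$, and
\[
\nabla g\in\Rp{M}\ \text{ a.e.},\qquad M=4L^2Ce^{C^2}.
\]
The Euclidean diameter of a hyperbolic disc of radius $C^2$ tends to zero as its centre approaches $\partial\D$. By \eqref{gbounds}, both $g$ and $g^{-1}$ thus extend continuously to $\partial\D$ as the identity. Lemma~\ref{paste} now extends $g$ to an element of $\mathcal{H}_M(\D)$.

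\smallskip\noindent
\emph{Step 3: convergence.} Suppose that a subsequence of $f_k$ converges to $f_\infty$ in the compact set $\mathcal{Q}_{L^2}$. Along it, $f_k^{-1}\to f_\infty^{-1}$ uniformly, so the holomorphic maps $\varphi_k=h_k\circ f_k^{-1}$ converge uniformly to $f_\infty^{-1}$. Thus $f_\infty^{-1}$ is a conformal automorphism of $\D$ fixing $0$ and $1$, that is, the identity. It follows that $f_k\to\id$ and $\varphi_k\to\id$ uniformly along the whole sequence. By Cauchy's estimates and Lemma~\ref{BAlemma}, $F_k=\varphi_k\circ Ef_k\to\id$ in $C^1_{\rm loc}(\D)$.

For fixed $z\in\D$, the points $g_k(z)$ stay in a compact subset of $\D$, by \eqref{gbounds}. Differentiating $h_k=F_k\circ g_k$, we find for a.a.\ $z\in\D$
\[
|\nabla h_k(z)-\nabla g_k(z)|\le M\,\big|\nabla F_k(g_k(z))-I\big|\longrightarrow0 .
\]
The left-hand side is at most $L+M$, so dominated convergence completes the proof.
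\end{proof}

\end{document}
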